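\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\def\bN{\mathbb{N}}
\def\bF{\mathbb{F}}
\def\wc{\mathsf{w}}
\def\sa{\mathsf{a}}
\def\sbb{\mathsf{b}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Optimal bases for clique-width]{Optimal Bases for Connected Domination Problems Parameterized by Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma,\rho\subseteq\bN$ be such that membership in each is constant from $d$ on. Given a $k$-expression, we solve \textsc{Connected $(\sigma,\rho)$-Dominating Set} in Monte Carlo time $(2d^2+2d+1)^k\cdot n^{O(1)}$ and its co-version in time $(2d^2+6d+3)^k\cdot n^{O(1)}$. Both bases are optimal for every $d\geq1$ under the Primal Pathwidth SETH. We also find the optimal base for two large families of pairs in which $\sigma$ or $\rho$ is finite. The same method improves the known deterministic algorithms. In particular, it lowers the base for weighted \textsc{Feedback Vertex Set} in linear time from $15\cdot2^{\omega+1}$ to $2+2^{\omega+2}$, and it counts feedback vertex sets exactly with base $2+2^{\omega+1}$.
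\end{abstract}

\maketitle

\section{Introduction}

Dynamic programming along a tree-decomposition of width $k$ solves many NP-hard problems in time $c^k\cdot n^{O(1)}$, and for a growing list of them the best \emph{base} $c$ is known. Problems with a connectivity or acyclicity constraint joined this list with the randomized Cut\&Count technique of Cygan et al.~\cite{CNP}. Bodlaender et al.~\cite{BCKN} then gave two deterministic methods with larger bases. The first keeps an optimum basis of the partial solutions, and the second counts spanning trees with determinants.

\emph{Clique-width} \cite{CO} extends tree-width to dense graphs. Bergougnoux and Kant\'e \cite{BK} carried the first method over to graphs given with a $k$-expression. Their algorithms run in time $c^k\cdot k^{O(1)}\cdot n$, with $c=15\cdot2^{\omega+1}$ for \textsc{Feedback Vertex Set}, $c=(d+1)^3\cdot2^{\omega+1}$ for \textsc{Connected $(\sigma,\rho)$-Dominating Set}, and $c=(d+2)^3\cdot2^{\omega+1}$ for its co-version. Here $\omega$ is the exponent of matrix multiplication, and $d$ is the value up to which neighbors must be counted. They also asked whether the determinant method can be used for counting with clique-width.

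Optimal Monte Carlo algorithms have since been found for several individual problems. Hegerfeld and Kratsch \cite{HK} obtained base $5$ for \textsc{Connected Dominating Set} and $6$ for \textsc{Connected Vertex Cover}. Bojikian and Kratsch obtained $3$ for \textsc{Steiner Tree} \cite{BoK1} and $6$ for \textsc{Feedback Vertex Set} \cite{BoK2}, whose solutions they count modulo $2$. To our knowledge, the bounds of \cite{BK} have remained the best both for general $(\sigma,\rho)$ and for deterministic algorithms.

The lower bounds of \cite{HK,BoK2} assume the Strong Exponential Time Hypothesis, against which a refutation has recently been announced (see \cite{After}). We use the weaker \emph{Primal Pathwidth SETH} (pw-SETH) of Lampis \cite{Lam}, which as far as we know is not affected.

\subsection*{Our Contributions.}
We determine the optimal base, as a function of $d$, for both domination families of \cite{BK}. We also determine it for many pairs that are easier than the worst pair with the same $d$. The results are listed in Table~\ref{tab} and proved in Theorems~\ref{thm:dom} and~\ref{thm:lb}.

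\begin{table}[h]
\small\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|l|c|p{3.7cm}|}
\hline
Row & Version and range & Base & Optimal whenever\\\hline
1 & Normal, $d\geq1$ & $2d^2+2d+1$ & $\sigma,\rho$ co-finite, $d(\rho)=d$\\\hline
2 & Normal, $\max\rho=p\geq1$ & $2p^2+2d+1$ & $\sigma$ co-finite, $d(\rho)=d$\\\hline
3 & Normal, $\max\sigma=s\geq3$ & $2s(s-1)+\max(2,2d(\rho)+1)$ & $\rho$ co-finite, $\sigma$ contains an odd number\\\hline
4 & Co & $2d^2+6d+3$ & $\sigma,\rho$ co-finite, \mbox{$d(\sigma)=d(\rho)\geq1$}\\\hline
\end{tabular}
\medskip
\caption{Monte Carlo bases for \textsc{Connected (Co-)$(\sigma,\rho)$-Dominating Set} with polynomially bounded integer weights. Optimality is under pw-SETH, read for randomized algorithms. The function $d(\cdot)$ is defined in Section~\ref{sec:pre}.}
\label{tab}
\end{table}

For instance, the optimal base is $13$ for \textsc{Connected $2$-Dominating Set}, where \cite{BK} gives at least $216$. It is $7$ for weighted \textsc{Connected Perfect Dominating Set}, and $2s(s-1)+2$ for weighted \textsc{Connected Induced $s$-Regular Subgraph} with $s\geq3$ odd. For $\sigma=\bN$, the first two rows settle every $\rho$ other than $\bN$ and $\{0\}$. The lower bounds use weights in general, but Row~1 is tight without weights for \textsc{Connected $d$-Dominating Set}, for every $d\geq1$.

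We also improve the deterministic bounds. The numerical values below are for $\omega=2.372$ \cite{MM}, and they decrease with the recent bound $9/4$ (see \cite{Li}).
\begin{enumerate}
\item For \textsc{Feedback Vertex Set} with arbitrary weights and in linear time, as in \cite{BK}, the base drops from $155.3$ to $2+2^{\omega+2}<22.8$. With base $2+2^{\omega+1}<12.4$ we count the feedback vertex sets of each size, which answers the question of \cite{BK} for this problem.
\item For polynomially bounded weights, the base is $2d+1+2^\omega d^2$ for the normal version and $2d+1+2^\omega(d+1)^2$ for the co-version. It drops from $82.8$ to $8.2$ for \textsc{Connected Dominating Set} and to $6.2$ for \textsc{Node-Weighted Steiner Tree}.
\end{enumerate}

As in \cite{BK,BTV}, we guess for each label how many selected neighbors it will receive. Given these guesses, the dense graph induced by a solution can be replaced by a subcubic graph, its \emph{skeleton}. The determinant method applies directly to the skeleton, and only the labels that carry one of its edges pay for connectivity. We compute unions by evaluation and interpolation in a way that preserves this saving.

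Section~\ref{sec:pre} fixes the notation and Section~\ref{sec:frame} presents the general algorithm. Sections~\ref{sec:fvs} and~\ref{sec:dom} apply it, and Section~\ref{sec:lb} proves the lower bounds.

\section{Preliminaries}\label{sec:pre}

We write $[k]:=\{1,\dots,k\}$, and $\bN$ includes $0$. The constant $\omega\geq2$ is any number such that $N\times N$ matrices over $\mathbb Q$ and $\bF_2$ can be multiplied with $O(N^\omega)$ operations.

\medskip
\paragraph{\bf Clique-Width}
A \emph{$k$-expression} builds a graph with labels in $[k]$ from single vertices, using the disjoint union $\oplus$, the renaming $ren_{i\to j}$, and the operation $add_{i,j}$, which joins the label classes $i\neq j$ completely. It is \emph{linear} if every union has a single vertex as an operand. It is \emph{irredundant} if $add_{i,j}$ is applied only when there is no edge between the two classes. By \cite{CO}, we may assume that the given expression is irredundant and has $O(k^2n)$ operations. We also assume that $k\leq n$ and that every $add_{i,j}$ acts on two non-empty classes.

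\medskip
\paragraph{\bf Considered Problems}
Let $\sigma,\rho$ be fixed non-empty finite or co-finite subsets of $\bN$. For such a set $\mu$, let $d(\mu)$ be the least $t\in\bN$ such that $\mu$ contains all or none of the integers $\geq t$. We let $d:=\max(d(\sigma),d(\rho))$.

For $X\subseteq V(G)$, let $D:=X$ in the \emph{normal version} and $D:=V(G)\setminus X$ in the \emph{co-version}. A vertex $v$ is \emph{satisfied} if $|N(v)\cap D|$ lies in $\sigma$ when $v\in D$, and in $\rho$ when $v\notin D$. The set $X$ is a \emph{solution} if all vertices are satisfied and $G[X]$ is connected. Given $\wc:V(G)\to\mathbb Z$, we seek a solution of minimum weight. Maximization corresponds to negative weights. \textsc{Connected $d$-Dominating Set} is the normal version with $\sigma=\bN$ and $\rho=\{d,d+1,\dots\}$.

The notation $O^*$ hides factors polynomial in $n$ and $\max_v|\wc(v)|$. Our Monte Carlo algorithms never report a weight that is not attained, and they report the optimum with probability at least $2/3$.

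\medskip
\paragraph{\bf Hypothesis}
The pw-SETH \cite{Lam} states that, for no $\delta>0$, \textsc{3-SAT} can be solved in time $(2-\delta)^{\mathrm{pw}}\cdot|\varphi|^{O(1)}$ when a path decomposition of width $\mathrm{pw}$ of the primal graph of $\varphi$ is given.

\section{Representing Solutions by Skeletons}\label{sec:frame}

We follow every non-empty label class through the expression and cut its history into \emph{wires} at the following \emph{joints}.
\begin{itemize}
\item The creation of a vertex $v$ is a \emph{leaf}, identified with $v$. One wire starts there.
\item When a renaming or a union puts two non-empty classes together, there is a \emph{merge}. Two wires $x_1,x_2$ end there and a wire $x$ starts.
\item An operation $add_{i,j}$ is a \emph{link}, and it has one joint for each of its two classes. At the first a wire $x$ ends and $x'$ starts. At the second a wire $y$ ends and $y'$ starts.
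\item Each class of the final graph ends at a \emph{root}.
\end{itemize}
Joints and wires are the vertices and edges of a rooted forest, drawn with the leaves at the bottom. With the links, this is essentially a tree model in the sense of \cite{BNOST}.

For a wire $x$, let $A_x$ be its label class, and let $B_x$ be the set of vertices that are joined to $A_x$ after $x$ starts. The three wires of a merge have the same set $B_x$. Given $X\subseteq V(G)$, put $a_x:=|X\cap A_x|$ and $b_x:=|X\cap B_x|$. The wire starting at the leaf $v$ has $b_x=|N(v)\cap X|$. By irredundancy,
\begin{equation}\label{eq:loc}
\begin{aligned}
&a_x=a_{x_1}+a_{x_2},\quad b_{x_1}=b_{x_2}=b_x&&\text{at a merge},\\
&a_{x'}=a_x,\quad a_{y'}=a_y,\quad b_x=b_{x'}+a_y,\quad b_y=b_{y'}+a_x&&\text{at a link},\\
&b_x=0&&\text{at a root}.
\end{aligned}
\end{equation}
A wire is \emph{live} if $a_x,b_x>0$. A link is \emph{live} if $a_x,a_y>0$, that is, if both its incoming wires are live. We view a link as an edge between its two joints. Let $\Gamma(X)$ be the graph formed by the live wires, the live links, and their endpoints.

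\begin{lemma}\label{lem:skel}
The leaves in $\Gamma(X)$ are the non-isolated vertices of $G[X]$. Every component of $\Gamma(X)$ contains a leaf, and two of these leaves are connected in $\Gamma(X)$ if and only if they are connected in $G[X]$. Moreover, $G[X]$ is a forest if and only if $\Gamma(X)$ is a forest and $\min(a_x,b_x)\leq1$ for every wire $x$.
\end{lemma}

\begin{proof}
Call \emph{bundles} the components formed by the live wires alone. Since $b$ does not decrease downwards, every wire with $a>0$ below a live wire is live. A live wire cannot end at a root, and if it ends at a merge then the outgoing wire is live. So each bundle has a top wire $x$, this wire ends at a live link, and the leaves of the bundle are the vertices of $X\cap A_x$. These vertices have a common neighbor in $X$. Every live link creates an edge of $G[X]$ between the bundles of its two joints, and every edge of $G[X]$ is created in this way. This proves the claims on connectivity.

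If $a_x,b_x\geq2$ for some wire, then $G[X]$ contains a $4$-cycle. Suppose that there is no such wire. A live link then has $\min(a_x,a_y)=1$, so it creates $1+(a_x-1)+(a_y-1)$ edges. If $a_x\geq2$, then $b_x=1$ and $b_{x'}=0$, so $x$ is a top wire. Hence, with $\ell$ live links and $t$ bundles, $G[X]$ has $\ell+\sum(a_x-1)$ edges and $\sum a_x$ non-isolated vertices, both sums ranging over the top wires. The difference is $\ell-t$. This is also the number of edges minus the number of vertices of $\Gamma(X)$. Isolated vertices aside, the two graphs have equally many components, so their cycle spaces have the same dimension.
\end{proof}

The next definition describes what an algorithm remembers about the pairs $(a_x,b_x)$.

\begin{definition}[State system]
A \emph{state system} gives each wire a set of $O(1)$ \emph{states}, each \emph{active} or \emph{passive}. It gives each leaf, merge, link and root a \emph{rule}, which is a set of allowed tuples of states of the incident wires. A tuple of a leaf also says whether the vertex is selected, and some tuples of a link are \emph{marked}. Unless stated otherwise, the marked tuples are those in which both incoming wires are active.

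A \emph{run} is a set $X$ of selected vertices together with a choice of states that obeys all rules. Its weight is $\wc(X)$. Its \emph{skeleton} is the graph formed by its active wires, its marked links, and their endpoints.
\end{definition}

\paragraph{\bf Determinants}
We test skeletons in two settings. In each, a finite set $J$ has a commutative algebra $\Lambda(J)$ over a field $\bF$, with elements $\nu_u$ and $f_{uv}$ for $u,v\in J$, and there is a constant $h$.
\begin{itemize}
\item \emph{Binary setting.} The field has characteristic $2$ and $\Lambda(J):=\bF[\theta_u:u\in J]/(\theta_u^2:u\in J)$. We put $\nu_u:=\theta_u$, $f_{uv}:=\theta_u-\theta_v$ and $h:=2$.
\item \emph{Rational setting.} The field is $\mathbb Q$ and $\Lambda(J)$ is the even part of the exterior algebra on the generators $\theta_u,\bar\theta_u$, $u\in J$. We put $\nu_u:=\theta_u\bar\theta_u$, $f_{uv}:=(\theta_u-\theta_v)(\bar\theta_u-\bar\theta_v)$ and $h:=2^\omega$.
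\end{itemize}
In both settings, $\dim\Lambda(J)\leq h^{|J|}$ and a product in $\Lambda(J)$ takes time $O^*(h^{|J|})$. Indeed, subset convolution on $m$ elements takes time $O^*(2^m)$ \cite{BHKK}. Its signed version over $\mathbb Z$, which is the product of the exterior algebra on $m$ generators, takes time $O^*(2^{\omega m/2})$ by a theorem of W{\l}odarczyk \cite{Wlo}. By bilinearity, the latter extends to rational coefficients with polynomially many bits.

Let $\partial_u:\Lambda(J)\to\Lambda(J\setminus\{u\})$ be the linear map that divides a monomial by $\nu_u$ if it is a multiple of $\nu_u$, and sends it to $0$ otherwise. We have $\partial_u(gg')=g\,\partial_u(g')$ if $g$ does not involve $u$. Let $\partial_J$ be the composition of all the maps $\partial_u$. The first identity below is the matrix-tree theorem. In the rational setting, the second can be found in \cite{CSS}.

\begin{lemma}\label{lem:det}
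Let $\Gamma=(J,E)$ be a graph with scalars $\xi_{uv}$ on its edges, and let $r\in J$. Then
\begin{align*}
\mathsf{con}_r(\Gamma)&:=\partial_J\Big(\nu_r\prod_{uv\in E}(1+\xi_{uv}f_{uv})\Big)=\sum_{T\text{ spanning tree}}\ \prod_{uv\in T}\xi_{uv},\\
\mathsf{acy}(\Gamma)&:=\partial_J\Big(\prod_{u\in J}(1+\nu_u)\prod_{uv\in E}(f_{uv}-\nu_u\nu_v)\Big)=\begin{cases}1&\text{if $\Gamma$ is a forest},\\0&\text{otherwise.}\end{cases}
\end{align*}
\end{lemma}

\begin{proof}
A product of more than $\ell$ factors $\nu_u$ or $f_{uv}$ on $\ell$ vertices is zero, and $\partial_J$ kills products of fewer than $|J|$ factors. Let $T$ have $|J|-1$ edges, and let the rows of $M$ be their signed incidence vectors and the unit vector of $r$. Then $\partial_J(\nu_r\prod_{uv\in T}f_{uv})$ is $\det M$ in the binary setting and $(\det M)^2$ in the rational one. So it is $1$ if $T$ is a spanning tree and $0$ otherwise. The first identity follows.

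By the same degree count, the product of $f_{uv}-\nu_u\nu_v$ along a cycle equals the product of the $f_{uv}$. This is zero because the forms $\theta_u-\theta_v$ are linearly dependent. For a tree on $\ell$ vertices, a surviving term uses either one vertex term $\nu_u$ or one edge term $-\nu_u\nu_v=-\nu_uf_{uv}$. The total is $\ell-(\ell-1)=1$. Finally, $\mathsf{acy}$ is multiplicative over components.
\end{proof}

We put $\mathsf{con}_r(\Gamma):=0$ if $r\notin J$. The empty graph has $\mathsf{acy}=1$.

\medskip
\paragraph{\bf Decompositions}
Evaluation and interpolation are standard tools for joins \cite{vR}. We use them in the form of approximate bilinear algorithms \cite{Bini}, with an extra condition that keeps passive states cheap.

\begin{definition}[Decomposition and cost]\label{def:dec}
A \emph{decomposition} of a merge rule $R$ is a set of \emph{points}, each active or passive, with coefficients $\alpha_1(\pi,q_1),\alpha_2(\pi,q_2),\gamma(\pi,q)\in\bF(\eps)$ of bounded degree such that
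\begin{enumerate}
\item $\sum_\pi\alpha_1(\pi,q_1)\alpha_2(\pi,q_2)\gamma(\pi,q)$ is a polynomial in $\eps$, whose constant term is $1$ if $(q_1,q_2,q)\in R$ and $0$ otherwise;
\item $\alpha_1$ and $\alpha_2$ vanish when the point is passive and the state is active, and $\gamma$ vanishes when the point is active and the state is passive.
\end{enumerate}
The \emph{cost} of a set with $i$ passive and $j$ active elements is $i+hj$. A state system has cost $c$ if every state set has cost at most $c$ and every merge rule has a decomposition of cost at most $c$.
\end{definition}

A \emph{counter} is a merge rule on the states $\{0,\dots,m\}$, given either by $q=q_1+q_2$ (\emph{truncated}) or by $q=\min(m,q_1+q_2)$ (\emph{saturating}). We assume that $\bF$ is large enough.

\begin{lemma}\label{lem:counter}
A counter has a decomposition with $m+1$ points. One point, the \emph{origin}, reads only the state $0$, and it is the only point that contributes to the output state $0$.
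\end{lemma}

\begin{proof}
The case $m=0$ is trivial. Take distinct non-zero $\lambda_i\in\bF$. Let $P(t):=t\prod_{i=1}^m(t-\lambda_i\eps)$ in the truncated case and $P(t):=t(t-1)\prod_{i=1}^{m-1}(t-\lambda_i\eps)$ in the saturating case. Identify the state $q$ with $t^q$. The structure constants of multiplication modulo $P$ are polynomials in $\eps$, and at $\eps=0$ they give the counter. This multiplication can be done by evaluating at the $m+1$ roots of $P$ and interpolating. The value at the root $0$ is the constant coefficient.
\end{proof}

So a counter costs $m+1$ if all its states are passive, and $1+hm$ if only $0$ is passive.

In a \emph{table}, the entry indexed by a tuple $q$ of states, one per label, lies in $\Lambda(\{i:q_i\text{ is active}\})$.

\begin{lemma}\label{lem:conv}
Let $R_1,\dots,R_k$ be merge rules whose state sets and decompositions have cost at most $c$. From tables $T_1,T_2$ one can compute in time $O^*(c^k)$ the table
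\[T[q]:=\sum T_1[q^1]\cdot T_2[q^2],\]
where the sum is over all $q^1,q^2$ with $(q^1_i,q^2_i,q_i)\in R_i$ for every $i$.
\end{lemma}

\begin{proof}
Fix a value of $\eps$ that is not a pole. Apply the matrices $\alpha_1$ to $T_1$ and $\alpha_2$ to $T_2$, one label at a time. Multiply the results entry by entry, and apply the matrices $\gamma$, again one label at a time. By Condition (2), every intermediate entry involves only the generators of those labels whose current state or point is active. An entry with $j$ active coordinates takes time $O^*(h^j)$, so each stage takes time $O^*(c^k)$. By Condition (1), the result is the value of a polynomial in $\eps$ of degree $O(k)$ with constant term $T$. We interpolate it from $O(k)$ values.
\end{proof}

Attach a scalar to every state of every wire and to every tuple of every leaf and link. The \emph{coefficient} of a run is the product of the scalars it uses. Let $\mathsf{val}$ be either $\mathsf{acy}$, or $\mathsf{con}_r$ for a joint $r$ that is not a merge, and let
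\[Z:=\sum_{\text{runs}}\text{coefficient}\cdot\mathsf{val}(\text{skeleton})\cdot z^{\wc(X)}.\]

\begin{theorem}\label{thm:engine}
For a state system of cost $c$, the Laurent polynomial $Z$ can be computed in time $O^*(c^k)$. So can the minimum weight of a run whose skeleton is connected and contains a joint that is not a merge. The latter algorithm is Monte Carlo for $h=2$ and deterministic for $h=2^\omega$. For linear expressions, $h=2^\omega$ may be replaced by $h=4$.
\end{theorem}

\begin{proof}
The expression for $\mathsf{val}$ has one factor for each edge of the skeleton and one factor, possibly $1$, for each of its joints. For a subexpression and states $q$ of the wires that leave it, let $tab[q]$ be the following sum over the partial runs that agree with $q$. We multiply the scalars and the powers of $z$ met so far, and the factors of all wires started and of all links and joints passed. We then apply $\partial_u$ for each skeleton joint $u$ passed. In the factor of a wire that has not yet ended, its label stands for its upper end. Thus $tab$ is a table whose coefficients are Laurent polynomials in $z$. Later factors do not involve the joints already passed, so applying $\partial_u$ early does not change the final result.

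\emph{Computing $tab$ for a creation, a renaming or a link.}
Only $O(1)$ wires are involved. For every entry and every allowed tuple, we substitute for the generators of each ending wire those of the joint where it ends. We multiply by the new factors and apply $\partial_u$ to the new skeleton joints, which the tuple determines. A tuple that leaves $r$ outside the skeleton is discarded. This takes time $O^*(c^k)$. A union with a single vertex, and each root at the end, are handled in the same way. These steps use only the dimension of $\Lambda(J)$, which proves the claim on linear expressions.

\emph{Computing $tab$ for a union.}
There is one merge for each label present on both sides, and we apply Lemma~\ref{lem:conv}. A label present on one side only gets the identity rule, with a passive dummy state on the other side and one point per state. By Definition~\ref{def:dec}, a passive output has only passive inputs. So a merge lies in the skeleton exactly when its output is active, and we can finish the merges one by one as above.

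For the second claim, we try every $r$. In the rational setting we let all scalars be $1$, so that nothing cancels. In the binary setting, regard the scalars, including the $\xi_{uv}$, as indeterminates. Distinct pairs of a run and a spanning tree give distinct monomials, of degree $n^{O(1)}$. We substitute random elements from a field of large enough polynomial size and apply the Schwartz--Zippel lemma. An optimum set $X$ is found by fixing the vertices one at a time in the leaf rules.
\end{proof}

\section{Feedback Vertex Set}\label{sec:fvs}

Here $X$ is the induced forest, so every wire has $a_x\leq1$ or $b_x\leq1$. A state records one such reason and nothing else. There are four states: for $i\in\{0,1\}$, the state $\sa_i$ \emph{claims} that $a_x=i$, and $\sbb_i$ claims that $b_x=i$. The states $\sa_1$ and $\sbb_1$ are active. These claims overlap, unlike the four states of \cite{BK}, and the merge rule has $5$ triples instead of $15$.
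\begin{itemize}
\item At a leaf, we forbid $\sa_0$ if the vertex is selected and $\sa_1$ otherwise. At a root, we require $\sbb_0$.
\item At a merge, we allow $(\sbb_i,\sbb_i,\sbb_i)$, and $(\sa_i,\sa_j,\sa_{i+j})$ for $i+j\leq1$.
\item At a link, we allow the following tuples.
\begin{enumerate}[(L1)]
\item $x$ has $\sa_i$, $y$ has $\sa_j$, $x'$ does not have $\sa_{1-i}$, and $y'$ does not have $\sa_{1-j}$.
\item $x$ has $\sbb_{i+j}$, $y$ has $\sa_j$, $x'$ has $\sbb_i$, and $y'$ does not have $\sa_{1-j}$, where $i+j\leq1$.
\item As (L2), with the two joints exchanged.
\end{enumerate}
\end{itemize}
The merge rule consists of a passive point, an active point and a truncated counter with $m=1$. So the cost is $2+2h$.

\begin{lemma}\label{lem:fvs1}
In every run all claims are true, and the skeleton is a forest if and only if $G[X]$ is.
\end{lemma}

\begin{proof}
By \eqref{eq:loc}, the $\sa$-claims are true by induction from the leaves, and then the $\sbb$-claims by induction from the roots. Hence $\min(a_x,b_x)\leq1$ for all $x$, and every live wire is active. So the skeleton contains $\Gamma(X)$. By Lemma~\ref{lem:skel}, it remains to show that its other edges lie on no cycle. They are of three kinds.

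(i) A wire with state $\sbb_1$ and $a=0$. All other skeleton edges at its lower end are again wires of this kind. So a cycle cannot have a lowest such wire.

(ii) A marked link with an incoming wire $x$ of kind (i). Then $x'$ has the state $\sbb_0$, so a cycle through the link would use $x$.

(iii) A wire with state $\sa_1$ and $b=0$. Any other skeleton edge at its upper end is a link of kind (ii) or a higher wire of kind (iii). So a cycle cannot have a highest such wire.
\end{proof}

Consider a tuple of type (L1), and keep the states of $x'$ and $y'$. Let $m\in\{0,1,2\}$ be the number of allowed tuples obtained by replacing the state of exactly one of $x,y$ by a $\sbb$-state. We give the tuple the scalar $1-m$. All other scalars are $1$.

\begin{lemma}\label{lem:fvs2}
If $G[X]$ is a forest, then the coefficients of the runs with selected set $X$ sum to $1$.
\end{lemma}

\begin{proof}
These runs are obtained by choosing true claims from the roots downwards. It suffices to check that the scalars of the available choices sum to $1$ at every step. A root or a merge leaves exactly one choice, and a leaf accepts every true claim. Consider a link. If $a_x\geq2$, then $b_{x'}+a_y=b_x\leq1$ and $x'$ has a $\sbb$-state, so there is exactly one choice, of type (L2). The case $a_y\geq2$ is symmetric. Otherwise there is one choice of type (L1) and $m$ others, and the sum is $(1-m)+m$.
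\end{proof}

\begin{theorem}\label{thm:fvs}
There are deterministic algorithms that, given a graph with a $k$-expression,
\begin{enumerate}
\item count the feedback vertex sets of each weight in time $O^*((2+2^{\omega+1})^k)$, and in time $O^*(10^k)$ if the expression is linear;
\item find a minimum-weight feedback vertex set in time $(2+2^{\omega+2})^k\cdot k^{O(1)}\cdot n$, for arbitrary weights that are added and compared in unit time.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:det}, \ref{lem:fvs1} and~\ref{lem:fvs2}, with $\mathsf{val}=\mathsf{acy}$ the polynomial $Z$ is the sum of $z^{\wc(X)}$ over all induced forests. So (1) follows from Theorem~\ref{thm:engine}.

For (2), we use the rank-based approach of \cite{BCKN} in the binary setting, with $\bF=\bF_2$, all scalars equal to $1$, and the weights negated. Each partial run has a weight and a vector, namely its term in $tab[q]$ at $z=1$. For each $q$ we keep a list of partial runs with the following property: the vector of every partial run is a sum of vectors of listed runs of no larger weight. The steps in the proof of Theorem~\ref{thm:engine} are linear or bilinear, and weights add. So the property is preserved if we extend only listed runs. It is also preserved if we replace a list by a minimum-weight basis. For $N\geq m$ vectors of $\bF_2^m$, such a basis is found in time $O(Nm^{\omega-1})$ \cite{BCKN}. Hence, if $q$ has $j$ active states, we keep at most $2^j$ runs, stored with pointers. At the end, the vector of a run is $1$ exactly when $X$ induces a forest, so an optimum forest is listed.

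At a union, a label with output $\sbb_1$ contributes a factor of at most $2\cdot2$ to the number of candidates. The factor is at most $2+2$ for $\sa_1$, and $1$ for a passive output. So there are at most $4^j$ candidates for $q$, and they are computed and reduced in time $2^{(\omega+1)j}k^{O(1)}$. The sum over all $q$ is $(2+2^{\omega+2})^kk^{O(1)}$. The other operations produce only $O(2^j)$ candidates.
\end{proof}

With $h=2$, the argument for (1) recovers the $O^*(6^k)$ time parity algorithm of \cite{BoK2}.

\section{Connected (Co-)$(\sigma,\rho)$-Dominating Sets}\label{sec:dom}

We say that a state system \emph{captures} a problem if
\begin{itemize}
\item every run with a non-empty connected skeleton selects a solution, and
\item every solution larger than some constant is selected by such a run.
\end{itemize}
Small solutions are found by brute force. In all systems below, a merge with an active output has an active input. So a non-empty skeleton contains a joint that is not a merge, as Theorem~\ref{thm:engine} requires.

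\begin{lemma}\label{lem:row12}
For $d\geq1$, the normal version is captured by a system of cost $2d+1+hd^2$. If $\max\rho=p\geq1$, it is captured by one of cost $2p+1+h(p^2+d-p)$.
\end{lemma}

\begin{proof}
The states are the pairs $(a,b)\in\{0,\dots,d\}^2$, and a state is active if $ab>0$. The rules are the identities \eqref{eq:loc} with all sums capped at $d$. A selected leaf has a state $(1,b)$ with $b\in\sigma\setminus\{0\}$, and an unselected leaf has a state $(0,b)$ with $b\in\rho$. In any run, the state of $x$ is $(\min(d,a_x),\min(d,b_x))$. So $X$ has a run exactly when all vertices are satisfied and $G[X]$ has no isolated vertex. The skeleton is then $\Gamma(X)$, and Lemma~\ref{lem:skel} applies. For each fixed $b$, the merge rule is a saturating counter. It costs $d+1$ for $b=0$ and $1+hd$ for each other value of $b$.

Now let $\max\rho=p$, so that $p<d$. In a solution, $b_x>p$ implies $A_x\subseteq X$, and $a_x>p$ implies $B_x\subseteq X$. We may therefore delete states as follows.

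If $|B_x|>p$, we keep the states with $a,b\leq p$, and for each $b>p$ the single state with $a=\min(d,|A_x|)$. The merge rule consists of $p+1$ truncated counters and $d-p$ active points. Its cost is $(p+1)+p(1+hp)+h(d-p)$, as claimed.

If $|B_x|\leq p$, we keep the states with $b<|B_x|$ and $a\leq p$, and those with $b=|B_x|$. The merge rule consists of $|B_x|$ truncated counters and one saturating counter. Its cost is at most $(p+1)+(p-1)(1+hp)+(1+hd)$, which is the same number. The state sets obey the same bounds.
\end{proof}

When $\sigma$ is finite, a live wire on which $a$ or $b$ reaches $\max\sigma$ carries no information on connectivity. We can make it passive, but the union then needs a separate argument.

\begin{lemma}\label{lem:row3}
Let $\max\sigma=s\geq3$, $e:=d(\rho)$ and $e':=\max(e,1)$. The normal version has a Monte Carlo algorithm running in time $O^*(c^k)$, where $c=2s(s-1)+e+e'+1$.
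\end{lemma}

\begin{proof}
The states are the values of the partial function
\[\phi(a,b):=\begin{cases}(0,\min(b,e))&\text{if }a=0,\\(\min(a,e'),0)&\text{if $a>0$ and $b=0$},\\(a,b)&\text{if $a,b\in[s]$ and }(a,b)\neq(s,s).\end{cases}\]
The rules of merges, links and roots are the images under $\phi$ of the solutions of \eqref{eq:loc} over $\bN$. The leaf rule is as in Lemma~\ref{lem:row12}. A state $(a,b)$ is active if $a,b\in[s-1]$. A link is marked if the first coordinates of both incoming states lie in $[s-1]$.

\emph{The runs.}
Every state determines $\min(a,e')$ and $\min(b,e)$. In a run, the former is correct by induction from the leaves, and then the latter by induction from the roots. On wires with $a>0$, the state also tells whether $b>0$, and this is correct by induction from the roots. So the states of the third kind occur exactly on the live wires. Each non-zero summand in the identities \eqref{eq:loc} for a live wire comes from a live wire, so two more inductions show that these states are exact. Thus every wire has the state $\phi(a_x,b_x)$, all vertices are satisfied, and $G[X]$ has no isolated vertex.

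Conversely, in a solution every live wire has $a_x,b_x\leq s$, and $a_x=b_x=s$ forces $G[X]=K_{s,s}$. So every solution with more than $2s$ vertices has a run.

\emph{The skeleton.}
We show that it arises from $\Gamma(X)$ by deleting pendant trees. Below a live wire with $b=s$, all live wires have $b=s$, so there is no live link. These wires therefore form pendant trees, each attached to a live link. Delete them.

In a bundle, the wires with $a=s$, if any, form a path from a merge with two active inputs to the top. No other live wire meets this path above that merge. Let a live link have its incoming wire $x$ on the path. Then $b_y=s$ and $b_{y'}=0$, so the other joint of the link now has degree one. The path and these links thus form a pendant tree too. Deleting these trees leaves the skeleton, and no component disappears. So the system captures the problem.

\emph{The union.}
In the binary setting, split every active state into two \emph{refined states}, one for each coefficient of $1$ and $\theta$. There are
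\[(e+1)+e'+2(s-1)^2+2(s-1)=c\]
refined states, and a table is an array of scalars indexed by tuples of them. A merge with active inputs and output $(s,b)$ lies in the skeleton. Since it is not the joint $r$, finishing it just extracts the coefficient of $\theta$, and we include this step in the product.

Fix $b\in\{0,\dots,s\}$, and identify $(0,\min(b,e))$ with the monomial $1$. With the states $(a,b)$, $a\geq1$, it forms a saturating counter if $b=0$ and a truncated counter if $b=s$. For $0<b<s$ and $0<a<s$, identify the two refined states of $(a,b)$ with $t^a$ and $t^{a-1}\theta$, and identify $(s,b)$ with $t^{s-1}\theta$. The product is then exactly that of the monomials in $\bF[t,\theta]/(t^s,\theta^2)$. This is a product of two truncated counters, so it has a decomposition with $2s$ points, one of which is an origin.

The values of $b$ with the same $\min(b,e)$ share the monomial $1$, and by Lemma~\ref{lem:counter} they can share their origin. A state $(0,b)$ with $b>s$ needs one point. In total we use one point per refined state. Lemma~\ref{lem:conv}, with all refined states regarded as passive, computes the product in time $O^*(c^k)$. The rest of the proof of Theorem~\ref{thm:engine} is unchanged.
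\end{proof}

In the co-version, the counts concern $D$ while connectivity concerns $X$. In the spirit of \cite{BoK1}, we store a single bit for the latter.

\begin{lemma}\label{lem:row4}
For $d\geq0$, the co-version is captured by a system of cost $2d+1+h(d+1)^2$.
\end{lemma}

\begin{proof}
A state consists of a pair $(a,b)\in\{0,\dots,d\}^2$ and a bit that says whether it is active. The pair obeys \eqref{eq:loc} with capped sums. At a leaf, it is $(0,b)$ with $b\in\rho$ if the vertex is selected, and $(1,b)$ with $b\in\sigma$ otherwise. So the pair records $|D\cap A_x|$ and $|D\cap B_x|$ up to $d$, and all vertices are satisfied in a run. The bit obeys the following rules.
\begin{itemize}
\item The wire of a leaf is active exactly when the vertex is selected, and the wire of a root is passive.
\item The output of a merge is active exactly when some input is active.
\item At a link, either both inputs are active, or each output has the bit of its input.
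\end{itemize}
Induction from the leaves shows that active wires have $a_x>0$. Induction from the roots then shows that they have $b_x>0$. So the skeleton is a subgraph of $\Gamma(X)$ that contains $X$. If it is connected, then so is $G[X]$. Conversely, for a solution with $|X|\geq2$, making exactly the live wires active gives a run with skeleton $\Gamma(X)$.

We delete some states that these particular runs do not use. If $b<d$, then $b_x=|B_x|-b$. So for $b<d$ and $|B_x|\leq b$, we keep only the passive states. For $b<d$ and $|B_x|>b$, we keep the active states and the single passive state with $a=\min(d,|A_x|)$.

Fix $b$. The merge rule on passive states is a counter or a single triple, and we decompose it with passive points. If there are active states, we also apply a saturating counter with $d+1$ active points to all states, ignoring the bit. The active outputs are the result of this second product minus the result of the first. The cost is at most $1+h(d+1)$ for each $b<d$, and $(1+h)(d+1)$ for $b=d$.
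\end{proof}

\begin{theorem}\label{thm:dom}
In each row of Table~\ref{tab}, with base $c$, the problem has a Monte Carlo algorithm that runs in time $O^*(c^k)$ on graphs given with a $k$-expression. Rows 1, 2 and 4 also have deterministic algorithms with the respective bases
\[2d+1+2^\omega d^2,\qquad 2p+1+2^\omega(p^2+d-p),\qquad 2d+1+2^\omega(d+1)^2.\]
\end{theorem}

\begin{proof}
Row 3 is Lemma~\ref{lem:row3}. For the others, apply Theorem~\ref{thm:engine} to Lemmas~\ref{lem:row12} and~\ref{lem:row4}, with $h=2$ and with $h=2^\omega$.
\end{proof}

\begin{corollary}
Given a $k$-expression, \textsc{Node-Weighted Steiner Tree}, \textsc{Connected Dominating Set} and \textsc{Connected Vertex Cover} can be solved deterministically in time $O^*(c^k)$, with $c=1+2^\omega$, $3+2^\omega$ and $2+2^{\omega+1}$ respectively.
\end{corollary}

\begin{proof}
For the first, use Lemma~\ref{lem:row4} with $d=0$ and force the terminals in the leaf rules. The second is Row 1 with $d=1$. For the third, keep only $a\in\{0,1\}$ and the bit in Lemma~\ref{lem:row4}, and forbid links whose two inputs have $a=1$. The cost is $2+2h$.
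\end{proof}

\section{Lower Bounds}\label{sec:lb}

The reduction follows the general pattern of \cite{LMS}. As in \cite{HK}, we need a triangular compatibility matrix across a biclique. We keep values from drifting by using code words with a fixed sum; similar encodings are used for tree-width in \cite{Foc}.

A \emph{port} is a sequence of $N$ vertices, where $N$ depends on $(\sigma,\rho)$. A \emph{profile} gives each of the $N$ positions a \emph{degree} in $\{0,\dots,d\}$ and one of three statuses: \emph{out} (not in $X$), \emph{grounded} or \emph{floating}. Its \emph{supply} is the number of its positions that lie in $D$. It \emph{accepts} $t$ if every position is satisfied when its number of neighbors in $D$ is its degree plus $t$. Two profiles \emph{fit} if
\begin{itemize}
\item each accepts the supply of the other, and
\item if either has a floating position, then both have a position in $X$ and at least one has a grounded position.
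\end{itemize}

\begin{definition}[Ladder]
A \emph{ladder} of length $c$ is a list of pairs of profiles $(L_1,R_1),\dots,(L_c,R_c)$ such that $L_i$ fits $R_i$ but fits no $R_j$ with $j<i$. It comes with a profile $P$ that has a grounded position and fits itself.
\end{definition}

\begin{definition}[Gadget]
A \emph{scene} assigns a profile of the ladder to each port in a given set. A \emph{gadget} for scenes $1,\dots,m$ is a weighted graph $H$ containing these ports disjointly, with sets $X_1,\dots,X_m\subseteq V(H)$ of the same weight $\beta$, such that the following hold.
\begin{enumerate}[(G1)]
\item Under $X_j$, all vertices outside the ports are satisfied. A port vertex is in $X_j$ exactly when it is not out in scene $j$. Its number of neighbors in $D$, capped at $d$, is its degree in scene $j$. One component of $H[X_j]$, the \emph{ground}, contains all grounded port vertices and no floating one. Every other component contains exactly one port vertex.
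\item Let $H$ be an induced subgraph of a graph in which only its ports have further neighbors, and let $X$ satisfy all vertices of that graph. If $\wc(X\cap V(H))\leq\beta$, then $X\cap V(H)$ is one of the $X_j$.
\end{enumerate}
A ladder is \emph{realizable} if every non-empty list of scenes has a gadget.
\end{definition}

\begin{lemma}\label{lem:red}
Suppose that the problem has a realizable ladder of length $c\geq2$. Suppose also that, for some $0<\eps<1$, it can be solved in time $O^*((c-\eps)^k)$ given a linear $k$-expression. Then pw-SETH fails.
\end{lemma}

\begin{proof}
Choose $\ell$ so large that $g:=\lfloor\log_2(c^{\ell-1}/\ell)\rfloor$ is positive and $(c-\eps)^{\ell/g}<2$. The words of $[c]^\ell$ have at most $c\ell$ different sums. So we can encode $\{0,1\}^g$ injectively by words that all have the same sum.

Walking along the path decomposition turns a formula $\varphi$ into a nondeterministic straight-line program on $\mathrm{pw}+1$ bits. An instruction either overwrites one bit with a guess or tests a clause, and the program accepts if and only if $\varphi$ is satisfiable. Group the bits into blocks of $g$. Each instruction then reads and rewrites at most three blocks. For every block, add a first instruction that only writes it and a last one that only reads it.

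Take one gadget per instruction, with $\ell$ input ports for each block read and $\ell$ output ports for each block written. There is a scene for each allowed combination of old and new contents. In it, the input ports have the profiles $R_i$ that spell the old code words, and the output ports have the profiles $L_i$ that spell the new ones. Join each output port completely to the corresponding input port of the next instruction that reads the block. Also join every two consecutive gadgets by an extra pair of ports, which have the profile $P$ in all scenes. Only finitely many different gadgets occur, so the graph has polynomial size and bounded weights.

By (G2), a solution of weight at most $\sum\beta$ chooses a scene in every gadget. By (G1), a choice of scenes is a solution if and only if all joined profiles fit. Indeed, the grounds are connected through the $P$-ports, and the component of a floating vertex can be left only through the biclique at its port. If the profiles fit, then each word read is at least the word written, letter by letter. The sums are equal, so the words are equal. Conversely, equal words give fitting profiles. Hence a solution of weight at most $\sum\beta$ exists if and only if $\varphi$ is satisfiable.

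Build the gadgets in order, one vertex at a time. We need one label for each output port still waiting for its biclique, one for the finished vertices, and $O(1)$ for the current gadget. So $k\leq\ell\lceil(\mathrm{pw}+1)/g\rceil+O(1)$, and the claim follows from the choice of $\ell$.
\end{proof}

In the next three lemmas we assume the condition in the last column of Table~\ref{tab}.

\begin{lemma}\label{lem:lb12}
In Rows 1 and 2, there is a realizable ladder whose length is the base. If $\rho=\{d,d+1,\dots\}$, the gadgets can be given unit weights.
\end{lemma}

\begin{proof}
\emph{The ladders.}
In the profiles $G(a,b)$ and $F(a,b)$, the first $a$ positions are in $X$ and have degree $d$. They are grounded in $G(a,b)$ and floating in $F(a,b)$. They are always satisfied, since $\sigma$ is co-finite. The other positions are out.

In Row 1, let $N:=2d$ and $0\leq a,b\leq d$. Among the out positions, $b$ have the degrees $d-1,\dots,d-b$, and the others have degree $d$. As $d-1\notin\rho$, the profile accepts exactly the integers $\geq b$. Order the pairs $(a,b)$ by increasing $b-a$.

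In Row 2, let $N:=d=p+1$. For $0\leq a,b\leq p$, the out positions have degree $p-b$, so the profile accepts $b$ and nothing larger. We also use the pair $(d,d)$, whose profiles accept everything. Order the pairs by increasing $a-b$.

A pair with $ab=0$ contributes $(G(a,b),G(b,a))$ to the ladder. Any other pair contributes $(G(a,b),F(b,a))$ and then $(F(a,b),G(b,a))$. Suppose that a left profile of $(a,b)$ fits a right profile of $(a',b')$. Then $a'\leq a$ and $b'\geq b$ in Row 1, and the reverse inequalities hold in Row 2. So $(a',b')$ is the same pair or a later one. Since two $F$-profiles do not fit, we have a ladder, with $P:=G(1,1)$. Its length is $2d^2+2d+1$ in Row 1 and $2p^2+2p+3=2p^2+2d+1$ in Row 2.

\emph{Property} (G1).
In Row 1, put $p:=d$. In both rows we now have $1\leq p\leq d$ and $p\in\rho$. A vertex is \emph{on} in scene $j$ if it belongs to $X_j$, and \emph{off} otherwise. Start with a clique $K$ on $d+1$ vertices that is always on.

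A \emph{switch} for $J\subseteq[m]$ consists of two cliques $K^+,K^-$ on $d+1$ vertices each, with a $p$-regular bipartite graph between them. The clique $K^+$ is on exactly in the scenes of $J$, and $K^-$ exactly in the others. An \emph{anchor} of one of these cliques is a new vertex, on in the same scenes, that is adjacent to the whole clique and to $p$ vertices of $K$. We always give $K^-$ an anchor. If $K^+$ has one too, the switch is \emph{anchored}, and the anchor of $K^+$ is called a \emph{flag} for $J$. Each switch and flag used below is new.

Let $v$ be a port vertex, and let $J_v$ be the set of scenes in which it is on. Join $v$ to the clique $K^+$ of a non-anchored switch for $J_v$. For each scene $j$, give $v$ some \emph{providers}: as many as its degree if it is out, one if it is grounded, and none if it is floating. Such a provider is on only in scene $j$. It is adjacent to $v$, to $p-1$ vertices of $K$, to the clique $K^+$ of an anchored switch for $\{j\}$, and to a flag for $\{j\}\cup([m]\setminus J_v)$.

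When a provider is off, exactly one of $v$ and this flag is on. When the flag is off, so is the provider. Hence every off vertex outside the ports has exactly $p$ neighbors that are on. Every on vertex has at least $d$ such neighbors. A floating vertex forms a component with its clique $K^+$, and all other on vertices are connected to $K$. So (G1) holds.

\emph{Property} (G2).
Add a flag $z_j$ for $\{j\}$, for each $j\in[m]$. The \emph{constraints} are the set $\{z_1,\dots,z_m\}$ and, for every other vertex $u\notin K$, the set $\{u\}\cup\{z_j:u\notin X_j\}$. A set meets every constraint exactly once if and only if it agrees with some $X_j$ outside $K$. For each constraint $Y$, add a \emph{checker} that is always off and is adjacent to $Y$ and to $p-1$ vertices of $K$. This preserves (G1).

Give the vertices of $K$ a large negative weight and the checkers a large positive weight. A set $X$ within the budget then contains $K$ and no checker. The checkers force $|X\cap Y|\geq1$ in Row 1 and $|X\cap Y|\leq1$ in Row 2. Let the weight of each remaining vertex be the number of constraints containing it, negated in Row 2. These vertices contribute $\pm\sum_Y|X\cap Y|$, and (G2) follows.

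\emph{Unit weights.}
Let $\rho=\{d,d+1,\dots\}$, and return to the graph built for (G1). Let $U$ be its set of vertices outside $K$. For each $u\in U$, add a vertex $\bar u$ that is adjacent to all of $K$ and is on exactly when $u$ is off. Now every $X_j$ has size $\beta:=|K|+|U|$. For every set $Y$ of the present vertices with $|Y\cap X_j|\geq d$ for all $j$, add $\beta+1$ vertices that are always off and have neighborhood $Y$.

A set $X$ within the budget misses one of these vertices, so $|X\cap Y|\geq d$ for every such $Y$. Taking the $d$-subsets of $K$ gives $K\subseteq X$. Taking $d-1$ vertices of $K$ with $u$ and $\bar u$ shows that $X$ meets each pair $\{u,\bar u\}$, which exhausts the budget. Suppose that $X\cap V(H)$ is none of the $X_j$. Then the vertices of these pairs outside $X$ meet every $X_j$. Together with $d-1$ vertices of $K$, they form one of the sets $Y$, although $|X\cap Y|=d-1$. This is a contradiction.
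\end{proof}

\begin{lemma}\label{lem:lb3}
In Row 3, there is a realizable ladder whose length is the base.
\end{lemma}

\begin{proof}
\emph{The ladder.}
Let $e:=d(\rho)$ and $N:=\max(s,e)+e$. The last $e$ positions are called \emph{listeners} and are always out. For $a\geq1$, the first $a$ positions of $G(a,b)$ are grounded and have degree $s-b$, and the others are out with degree $d$. The profile $F(a,b)$ is the same with floating positions. Both accept $b$ and nothing larger. In $E(b)$, $0\leq b\leq e$, all positions are out, $b$ listeners have the degrees $e-1,\dots,e-b$, and the others have degree $d$. It accepts exactly the integers $\geq b$. Let $P:=G(1,1)$. The ladder has three parts.
\begin{enumerate}[(I)]
\item $(G(a,b),F(b,a))$ for $a\in[s]$ and $b\in[s-1]$, by increasing $a-b$.
\item If $e\geq1$: $(G(a,0),E(a))$ for $a=e,\dots,1$, then $(E(0),E(0))$, then $(E(b),G(b,0))$ for $b=1,\dots,e$. If $e=0$: $(E(0),G(1,0))$, then $(G(1,0),E(0))$.
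\item $(F(a,b),G(b,a))$ for $a\in[s-1]$ and $b\in[s]$, by increasing $a-b$.
\end{enumerate}
An $F$-profile fits no $F$-profile and no profile of part (II). So no left profile fits a right profile of an earlier part. Within a part, the accepted supplies rule out the earlier right profiles. The length is $2s(s-1)+\max(2,2e+1)$.

\emph{The gadgets.}
Let $o\in\sigma$ be odd. A \emph{cap} is a connected graph with one dangling edge in which all degrees equal $o$. For $o=1$, take a single vertex. For $o\geq3$, delete a matching of $(o-1)/2$ edges from $K_{o+1}$, and join its endpoints to a new vertex that carries the dangling edge.

For each scene $j$, take a long path, with more than $2ms+d$ vertices, and join each grounded port vertex to a path vertex of its own. Attach caps until the path vertices have degree $s$ and the port vertices that are not out have their prescribed degrees. This is possible because $s\geq3$ and grounded positions have positive degree. Let $Q_j$ consist of the path and these caps, and let $X_j$ consist of $Q_j$ and the port vertices that are not out.

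Join each listener to as many vertices of $Q_j$ as its degree in scene $j$. Join every other port vertex that is out in scene $j$ to all of $Q_j$. Finally, join $Q_i$ and $Q_j$ completely for $i\neq j$. Since $\rho$ is co-finite, (G1) holds.

Let $n_0$ be the number of port vertices. Listeners get weight $1$ and the other port vertices get weight $-1$. The vertices of $Q_j$ get equal negative weights such that $\wc(X_j)=-2n_0$. If $X$ has at most $s$ vertices in every $Q_j$, then its weight in the gadget exceeds $-2n_0$. If it has more than $s$ vertices in some $Q_j$, then it avoids every vertex that is completely joined to $Q_j$. Inside the gadget it then consists of vertices of $X_j$ and listeners, so it meets the budget only if it equals $X_j$. Scaling the weights to integers gives (G2).
\end{proof}

\begin{lemma}\label{lem:lb4}
In Row 4, there is a realizable ladder whose length is the base.
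\end{lemma}

\begin{proof}
\emph{The ladder.}
Let $N:=d+2$ and $0\leq a,b\leq d$. The profiles $G(a,b)$, $M(a,b)$ and $F(a,b)$ have $a$ out positions. Their other positions are, respectively, all grounded, of both kinds, and all floating. In $E(b)$ all positions are out. In all four profiles, $b$ positions have the degrees $d-1,\dots,d-b$ and the others have degree $d$. Since $d-1\notin\sigma\cup\rho$, they accept exactly the integers $\geq b$.

Let $P:=G(0,0)$. Order the pairs $(a,b)$ by increasing $b-a$, and let each contribute, in this order,
\begin{align*}
&(G(a,b),F(b,a)),\ (F(a,b),G(b,a))&&\text{if }a,b<d,\\
&(G(a,b),E(a)),\ (M(a,b),F(b,a)),\ (F(a,b),G(b,a))&&\text{if }b=d,\\
&(G(a,b),F(b,a)),\ (F(a,b),M(b,a)),\ (E(b),G(b,a))&&\text{if }b<a=d.
\end{align*}
Distinct pairs are separated as in Row 1. Within a pair, it suffices to note that an $E$-profile fits no $M$- or $F$-profile, and that two $F$-profiles do not fit. The length is $2d^2+3(2d+1)$.

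\emph{The gadgets.}
Take a vertex $g$ that is always in $X$ and a clique $K$ on $d+1$ vertices that is always in $D$. Add neighbors $z_1,\dots,z_m$ of $g$, with $z_j\in D$ exactly in scene $j$. For each port vertex $v$, add
\begin{itemize}
\item a neighbor $\bar v$ of $g$, which is in $D$ exactly when $v\in X$;
\item a neighbor $y_v$ of $g$, which is in $D$ exactly when $v$ is floating;
\item $d+1$ common neighbors of $v$ and $y_v$, of which as many are in $D$ as the degree of $v$ in the scene.
\end{itemize}
Join $g$ and all these added vertices to $K$.

The constraints are $\{z_1,\dots,z_m\}$, the sets $\{u\}\cup\{z_j:u\in X_j\}$ for the vertices $u$ in the list above, and the pairs $\{v,\bar v\}$. Meeting each of them in exactly one vertex of $D$ characterizes the scenes. For each constraint, add a checker adjacent to it and to $d-1$ vertices of $K$. The checkers of the pairs $\{v,\bar v\}$ are always in $X$, and the others are always in $D$. So the degrees of the port vertices are as prescribed, and all other vertices have at least $d$ neighbors in $D$.

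If $v$ is out, its checker reaches $g$ through $\bar v$, and its other neighbors in $X$ reach $g$ through $y_v$. If $v$ is grounded, it reaches $g$ through a common neighbor with $y_v$. If $v$ is floating, it forms a component with its neighbors in $X$. So (G1) holds.

Weights of large absolute value fix the status of $g$, of $K$ and of the checkers. The checkers then force $|D\cap Y|\geq1$ for every constraint $Y$. Let the weight of each remaining vertex be minus the number of constraints containing it. The weight of $X$ in the gadget is then a constant plus $\sum_Y|D\cap Y|$, and (G2) follows.
\end{proof}

\begin{theorem}\label{thm:lb}
Let $(\sigma,\rho)$ satisfy all conditions of a row of Table~\ref{tab}, and let $c$ be the base of that row. Under pw-SETH, there is no $\eps>0$ for which the problem can be solved in time $(c-\eps)^k\cdot n^{O(1)}$, even for linear $k$-expressions and polynomially bounded weights. In Row 1 with $\rho=\{d,d+1,\dots\}$, this holds for unit weights. The same is true for randomized algorithms if pw-SETH holds for them.
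\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:lb12}--\ref{lem:lb4} with Lemma~\ref{lem:red}, whose reduction is deterministic and produces a single instance.
\end{proof}

\section{Concluding Remarks}

Theorems~\ref{thm:dom} and~\ref{thm:lb} give the optimal dependence on $d$ in both versions, but they do not give the optimal base of every single pair. In the normal version, the non-trivial cases left open are those where both sets are finite, where $\sigma$ is co-finite with $d(\sigma)>d(\rho)$, and where $\sigma$ is finite and has maximum $2$ or only even elements. In the co-version, we prove optimality only for the pairs of Row 4.

Our optimal algorithms are randomized, need polynomially bounded weights, and are not linear in $n$. Our deterministic algorithms do not reach the optimal bases. The whole gap is the price $h$ of an active state, which is $2$ with randomness and $2^\omega$ without. Can $h=2$ be achieved deterministically? As far as we know, the corresponding question is open even for path-width.

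\end{document}
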